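\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\sgn}{\operatorname{sign}_0}

\begin{document}

\title[Least Gradient Functions without a Poincar\'e Inequality]{Least Gradient Functions in Random Walk Spaces without a Poincar\'e Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Random walk, Least gradient functions, Nonlocal $1$-Laplacian, Calibrations}

\begin{abstract}
We prove that the Dirichlet problem for the nonlocal $1$-Laplacian has a real-valued solution in every measurable subset of a reversible $\sigma$-finite random walk space, for every measurable boundary datum, and that the solutions are exactly the local minimizers of the total variation. This removes the Poincar\'e inequality, the boundedness of the datum, ergodicity and the finiteness of the measure from a theorem of G\'orny and Maz\'on. We also characterize the global minimizers and, in sets of finite measure, identify the limit of the whole family of $p$-harmonic extensions as $p\to1$.
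\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and Preliminaries}

A random walk space consists of a measure space $(X,\nu)$ and of probability measures $m_x$, $x\in X$, which give the law of one step from $x$. Weighted graphs, reversible Markov chains and $\R^N$ with an even integrable kernel all fit into this framework. Given $\Omega\subset X$ and a function $\psi$ on its complement, we study the problem formally written as
\begin{equation}\label{D}
-\int_X\frac{u(y)-u(x)}{|u(y)-u(x)|}\,dm_x(y)=0\quad\hbox{for }x\in\Omega,\qquad u=\psi\quad\hbox{in }X\setminus\Omega .
\end{equation}

The Euclidean theory of least gradient functions grew out of the work on minimal surfaces in \cite{BdGG} and \cite{SWZ}. Maz\'on, Rossi and Segura de Le\'on \cite{MRS} identified these functions with the solutions of the $1$-Laplace equation in bounded Lipschitz domains, and G\'orny \cite{Gor2} has recently extended the identification to all open sets. Problem \eqref{D} was studied for Euclidean kernels in \cite{MPRT}, and in general metric random walk spaces by G\'orny and Maz\'on \cite{GM}. They proved that solutions exist and coincide with the minimizers of the total variation \cite[Theorems 2.8, 2.10 and 2.11]{GM}, provided that $\nu$ is finite and ergodic, $\Omega$ is bounded, $\psi\in L^\infty$, and a $p$-Poincar\'e inequality holds in $\Omega$ for every $p>1$. They also proposed an example to show that the last assumption cannot be dropped. (We use the numbering of the arXiv version of \cite{GM}.) Later work treats Carnot groups \cite{Gor1} and area-minimizing subgraphs of lattices \cite{HH}. There is a parallel theory for fractional kernels \cite{BDLMV,BDLV}, which are not integrable and are not considered here. We know of no earlier removal of the Poincar\'e inequality in general random walk spaces.

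Our main result, Theorem \ref{main}, says that none of these assumptions is needed:

\smallskip
\emph{For every measurable $\Omega$ and every measurable real-valued $\psi$, problem \eqref{D} has a real-valued solution, and the solutions are exactly the extensions of $\psi$ whose total variation cannot be decreased by a perturbation in $L^1(\Omega)$.}
\smallskip

\noindent In particular, the nonexistence claim in \cite[Example 2.24]{GM} is incorrect; we solve that problem explicitly in Example \ref{ladder}.

The equivalence in Theorem \ref{main} is a short application of the Hahn--Banach theorem. Duality of this kind is familiar: see \cite{Ch} for finite graphs, \cite{MST} for the subdifferential of the nonlocal total variation, and \cite{Lov} for flows on measurable spaces. The main point is existence. Since no growth condition is imposed on $\psi$ and $\Omega$ may have infinite measure, approximate solutions can diverge on a set of positive measure. We show that such a set must be \emph{draining}, which means that it can carry any admissible flux through its boundary away to infinity. We then set $u=0$ on a suitable draining set and solve the problem in the rest of $\Omega$, where divergence is no longer possible.

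After the preliminaries below, Section \ref{s:main} contains the proof of the main theorem. In Section \ref{s:min} we show that global minimizers exist whenever some competitor has finite energy, and we characterize them among the solutions. In Section \ref{s:p} we replace the weak subsequential convergence of the $p$-harmonic extensions used in \cite{GM} by strong convergence of the whole family, by means of a selection principle of Landers and Rogge \cite{LR}. Section \ref{s:ex} explains what the Poincar\'e inequality is still good for, and gives examples.

\subsection{Random Walk Spaces}

Throughout, $(X,\mathcal B,\nu)$ is a $\sigma$-finite measure space and $m=(m_x)_{x\in X}$ is a family of probability measures on $\mathcal B$ such that $x\mapsto m_x(A)$ is measurable for each $A\in\mathcal B$. We assume that $\nu$ is \emph{reversible}, that is, the measure
$$d\mu(x,y):=dm_x(y)\,d\nu(x)$$
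is invariant under $(x,y)\mapsto(y,x)$. There are no other standing assumptions, and no metric is used. Both marginals of $\mu$ equal $\nu$, so we may identify sets and functions which agree $\nu$-a.e. All sets and functions are measurable, and functions are real-valued unless stated otherwise. We write $A^c=X\setminus A$.

A countable graph with symmetric weights $w_{xy}\ge0$ and $0<d_x:=\sum_yw_{xy}<\infty$ is such a space, with $\nu(\{x\})=d_x$, $m_x(\{y\})=w_{xy}/d_x$ and $\mu(\{(x,y)\})=w_{xy}$.

\subsection{$m$-Perimeter and $m$-Total Variation}

Following \cite{MST,GM}, we write
$$\nabla u(x,y)=u(y)-u(x),\qquad L_m(A,B)=\mu(A\times B),\qquad P_m(E)=L_m(E,E^c).$$
For $D\subset X$, the \emph{energy} of $u:X\to\R$ in $D$ is the part of its $m$-total variation which involves $D$:
$$\E_D(u):=\frac12\int_{Q_D}|\nabla u|\,d\mu,\qquad Q_D:=(X\times X)\setminus(D^c\times D^c).$$
Note that $\mu(Q_D)\le2\nu(D)$. Let $BV_{m,0}(D)$ be the space of functions of finite energy which vanish outside $D$. Functions in $L^1(D)$ are extended by zero, so that $L^1(D)\subset BV_{m,0}(D)$. For any $u$ and any $\phi\in BV_{m,0}(D)$ we set
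$$\delta(u;\phi):=\frac12\int_{X\times X}\big(|\nabla(u+\phi)|-|\nabla u|\big)\,d\mu .$$
The integrand is bounded in absolute value by $|\nabla\phi|$, so $\delta(u;\phi)$ is finite. It equals $\E_D(u+\phi)-\E_D(u)$ when $\E_D(u)<\infty$. Infinite energies are compared in the same way in \cite{BDLV}.

If $g$ is bounded and antisymmetric on $Q_D$ and $\phi\in L^1(D)$, reversibility gives Green's formula
\begin{equation}\label{green}
\frac12\int_{Q_D}g\,\nabla\phi\,d\mu=-\int_D\phi(x)\int_Xg(x,y)\,dm_x(y)\,d\nu(x).
\end{equation}
By the coarea formula we mean the pointwise identity $|\nabla u|=\int_\R|\nabla\chi_{\{u>t\}}|\,dt$, integrated over a subset of $X\times X$. We shall use the $1$-Lipschitz maps
$$T_k(t)=\max\{-k,\min\{t,k\}\},\qquad\theta(t)=\frac{t}{1+|t|},$$
and the sign function $\sgn$, with $\sgn(0)=0$. The following standard fact is our substitute for coercivity.

\begin{proposition}\label{compact}
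Let $D\subset X$.
\begin{itemize}
\item[(i)] Given $f_n:X\to[-1,1]$, there are finite convex combinations $\tilde f_n$ of $\{f_k:k\ge n\}$ which converge a.e. to a function $f$ with $\E_D(f)\le\limsup_n\E_D(f_n)$.
\item[(ii)] If $w:X\to[-1,1]$ and $\E_D(w)<\infty$, then $\E_D$ attains its minimum over all functions equal to $w$ outside $D$, at a function with values in $[-1,1]$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\nu'$ be a finite measure with the same null sets as $\nu$. A subsequence of $(f_n)$ converges weakly in $L^2(\nu')$. Mazur's lemma gives convex combinations of its tails which converge strongly and, along a subsequence, a.e. The inequality in (i) follows from convexity and Fatou's lemma. For (ii), truncate a minimizing sequence by $T_1$, which does not increase the energy, and apply (i).
\end{proof}

\section{Least Gradient Functions in Arbitrary Measurable Sets}

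We fix $\Omega\subset X$ and $\psi:\Omega^c\to\R$, and write $Q=Q_\Omega$ and $\E=\E_\Omega$. An \emph{extension} of $\psi$ is a function $u:X\to\R$ equal to $\psi$ on $\Omega^c$. On $\Omega^c$ we consider the measure $d\beta(y)=m_y(\Omega)\,d\nu(y)$. It is carried by the $m$-boundary $\partial_m\Omega=\{y\in\Omega^c:m_y(\Omega)>0\}$, and only the values of $\psi$ on $\partial_m\Omega$ will matter. The extension by zero satisfies
\begin{equation}\label{zeroext}
\E(\psi\chi_{\Omega^c})=\int|\psi|\,d\beta\le\|\psi\|_{L^1(\partial_m\Omega)}.
\end{equation}

\subsection{Nonlocal $1$-Laplace problem}\label{s:main}

\begin{definition}\label{def}
A \emph{flow} in $D\subset X$ is an antisymmetric function $g\in L^\infty(Q_D,\mu)$ with $\|g\|_\infty\le1$ such that
$$\int_Xg(x,y)\,dm_x(y)=0\quad\hbox{for a.e. }x\in D.$$
It \emph{calibrates} $u:X\to\R$ if $g\,\nabla u=|\nabla u|$ $\mu$-a.e. in $Q_D$. We say that $u$ is \emph{$1$-harmonic} in $D$ if it is calibrated by some flow in $D$. A \emph{solution} of \eqref{D} is an extension of $\psi$ which is $1$-harmonic in $\Omega$.
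\end{definition}

After setting $g=\sgn(\nabla\psi)$ on $\partial_m\Omega\times\partial_m\Omega$, this is \cite[Definition 2.6]{GM} without the requirements $\psi\in L^1(\partial_m\Omega)$ and $u\in BV_m(\Omega)$. For integrable data, Theorem \ref{min} below gives a solution of finite energy, hence a solution in exactly the sense of \cite{GM}.

We shall repeatedly use two immediate facts. If $g$ calibrates $u$, then $-g$ calibrates $-u$, and
\begin{equation}\label{mono}
g\hbox{ calibrates }h\circ u\hbox{ for every nondecreasing function }h.
\end{equation}

\begin{theorem}\label{main}
Let $\Omega\subset X$ and $\psi:\Omega^c\to\R$ be measurable. Then:
\begin{itemize}
\item[(i)] Problem \eqref{D} has a solution $u:X\to\R$. If $a\le\psi\le b$, it can be chosen so that $a\le u\le b$.
\item[(ii)] An extension $u$ of $\psi$ is a solution if and only if $\delta(u;\phi)\ge0$ for all $\phi\in L^1(\Omega)$.
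\end{itemize}
\end{theorem}

For $\psi\in L^1(\partial_m\Omega)$, the functional $\mathcal J_\psi$ of \cite{GM} differs from $\E$ by a finite constant. Hence (ii) shows that a function in $L^1(\Omega)$ solves \eqref{D} if and only if it minimizes $\mathcal J_\psi$ over $L^1(\Omega)$, which is the conclusion of \cite[Theorem 2.8]{GM}.

The proof rests on three propositions. The first one produces calibrations.

\begin{proposition}\label{dual}
Let $D\subset X$, let $V$ be a linear space with $L^1(D)\subset V\subset BV_{m,0}(D)$, and let $u:X\to\R$. The following are equivalent:
\begin{itemize}
\item[(i)] $\delta(u;\phi)\ge0$ for all $\phi\in V$.
\item[(ii)] $u$ is calibrated by a flow $g$ in $D$ such that $\int_{Q_D}g\,\nabla\phi\,d\mu=0$ for all $\phi\in V$.
\end{itemize}
Moreover, if $g$ is as in {\rm(ii)}, $\phi\in V$ and $\delta(u;\phi)=0$, then $g$ calibrates $u+\phi$.
\end{proposition}

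\begin{proof}
If (ii) holds, then for $\phi\in V$
$$2\delta(u;\phi)=\int_{Q_D}\big(|\nabla(u+\phi)|-g\,\nabla(u+\phi)\big)\,d\mu .$$
The integrand is nonnegative. This gives (i) and the last assertion.

Assume (i). On $L^1(Q_D,\mu)$ consider the sublinear functional
$$N(z):=\int_{Q_D\cap\{\nabla u\ne0\}}\sgn(\nabla u)\,z\,d\mu+\int_{Q_D\cap\{\nabla u=0\}}|z|\,d\mu\le\|z\|_1 .$$
By dominated convergence, $N(\nabla\phi)=\lim_{t\downarrow0}2\delta(u;t\phi)/t\ge0$ for $\phi\in V$. By the Hahn--Banach theorem, the zero functional on the subspace $\nabla V$ extends to a linear functional $\ell\le N$ on $L^1(Q_D,\mu)$. As $\mu$ is $\sigma$-finite, $\ell$ is represented by a function $g_0$ with $\|g_0\|_\infty\le1$. If $z$ vanishes on $\{\nabla u=0\}$, then $N(-z)=-N(z)$, and so $\ell(z)=N(z)$. Therefore $g_0=\sgn(\nabla u)$ a.e. on $\{\nabla u\neq0\}$.

Put $g(x,y)=\frac12(g_0(x,y)-g_0(y,x))$. Then $g\,\nabla u=|\nabla u|$, and by the symmetry of $\mu$ we have $\int_{Q_D}g\,\nabla\phi\,d\mu=\ell(\nabla\phi)=0$ for $\phi\in V$. Since $L^1(D)\subset V$, formula \eqref{green} shows that $g$ is a flow.
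\end{proof}

Next we treat bounded data, by a monotone exhaustion.

\begin{proposition}\label{bounded}
For every $D\subset X$ and every $w:D^c\to[-1,1]$ there is a function $v:X\to[-1,1]$ which is $1$-harmonic in $D$ and equals $w$ outside $D$.
\end{proposition}

\begin{proof}
Set $w=-1$ on $D$ and take sets of finite measure $D_n\uparrow D$. Bounded functions have finite energy in each $D_n$. By Proposition \ref{compact}, the set $\mathcal M_n$ of $[-1,1]$-valued minimizers of $\E_{D_n}$ among the functions equal to $w$ outside $D_n$ is nonempty.

We claim that if $v_n\in\mathcal M_n$ and $z\in\mathcal M_{n+1}$, then $v_n\vee z\in\mathcal M_{n+1}$. Outside $D_n$ we have $v_n=w\le z$, so $v_n\wedge z=v_n$ there. Hence
$$\E_{D_{n+1}}(v_n\wedge z)-\E_{D_{n+1}}(v_n)=\E_{D_n}(v_n\wedge z)-\E_{D_n}(v_n)\ge0 .$$
The elementary inequality $|\nabla(v_n\wedge z)|+|\nabla(v_n\vee z)|\le|\nabla v_n|+|\nabla z|$ now gives $\E_{D_{n+1}}(v_n\vee z)\le\E_{D_{n+1}}(z)$. Since $v_n\vee z=w$ outside $D_{n+1}$, the claim follows.

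We may therefore choose $v_n\in\mathcal M_n$ increasing to some $v$. For $\phi\in L^1(D)$ we have $\delta(v_n;\phi\chi_{D_n})\ge0$. The integrands converge a.e. and are dominated by the $\mu$-integrable function $|\phi(x)|+|\phi(y)|$. Thus $\delta(v;\phi)\ge0$, and Proposition \ref{dual} applies.
\end{proof}

In view of \eqref{mono}, one would like to solve the problem with datum $\theta(\psi)$ and then apply $\theta^{-1}$. The difficulty is that the solution may take the values $\pm1$. The following notion describes where this can happen.

\begin{definition}
A set $F\subset X$ is \emph{draining} if
\begin{equation}\label{drain}
L_m(S,F^c)\le L_m(S,F\setminus S)\quad\hbox{for every }S\subset F\hbox{ with }\nu(S)<\infty .
\end{equation}
\end{definition}

Formally, \eqref{drain} says that $P_m(F)\le P_m(F\setminus S)$, so the complements of draining sets are nonlocal analogues of the minimizing hulls of \cite{HI}. A set of finite measure is draining if and only if its $m$-perimeter is zero.

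\begin{proposition}\label{draining}\leavevmode
\begin{itemize}
\item[(i)] Let $v$ be $1$-harmonic in $D$ and let $F$ be one of the sets $\{v>t\}$, $\{v\ge t\}$. If $F\subset D$, then $F$ is draining.
\item[(ii)] There is a draining set $K\subset\Omega$ such that every draining subset of $\Omega\setminus K$ is null.
\item[(iii)] If $K\subset\Omega$ is draining, and $u:X\to\R$ is constant on $K$ and $1$-harmonic in $\Omega\setminus K$, then $u$ is $1$-harmonic in $\Omega$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $g$ calibrate $v$ and let $S\subset F$ have finite measure. The integral of $g$ over $S\times X$ vanishes because $g$ is a flow, and its integral over $S\times S$ vanishes by antisymmetry. As $g=-1$ a.e. on $S\times F^c$, we get
$$L_m(S,F^c)=\int_{S\times(F\setminus S)}g\,d\mu\le L_m(S,F\setminus S).$$

(ii) Take a maximal, possibly empty, family $\{F_i\}$ of pairwise disjoint draining subsets of $\Omega$ of positive measure. It is countable since $\nu$ is $\sigma$-finite. Let $K=\bigcup_iF_i$. By maximality, every draining subset of $\Omega\setminus K$ is null. If $S\subset K$ has finite measure and $S_i=S\cap F_i$, then $F_i\setminus S_i\subset K\setminus S$, and so
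$$L_m(S,K^c)\le\sum_iL_m(S_i,F_i^c)\le\sum_iL_m(S_i,F_i\setminus S_i)\le L_m(S,K\setminus S).$$

(iii) Let $D=\Omega\setminus K$ and let $g$ be a flow in $D$ which calibrates $u$. Extend $g$ to $D^c\times D^c$ by $\sgn(\nabla u)$. Then $g$ is antisymmetric, $g\,\nabla u=|\nabla u|$ a.e. in $X\times X$, and $g=0$ on $K\times K$.

Fix $\phi\in L^1(\Omega)$. The function $|\nabla(u+\phi)|-|\nabla u|$ equals $|\nabla\phi|$ on $K\times K$ and is at least $g\,\nabla\phi$ elsewhere. We apply \eqref{green} in $\Omega$. The points of $D$ do not contribute, so
\begin{align*}
\delta(u;\phi)&\ge\frac12\int_{K\times K}|\nabla\phi|\,d\mu-\int_K\phi(x)\int_{K^c}g(x,y)\,dm_x(y)\,d\nu(x)\\
&\ge\frac12\int_{K\times K}\big|\nabla|\phi|\big|\,d\mu-\int_K|\phi(x)|\,m_x(K^c)\,d\nu(x)\\
&=\int_0^\infty\big(L_m(S_t,K\setminus S_t)-L_m(S_t,K^c)\big)\,dt,
\end{align*}
where $S_t=K\cap\{|\phi|>t\}$ and we used the coarea formula. The sets $S_t$ have finite measure, so the last integral is nonnegative by \eqref{drain}. Proposition \ref{dual} shows that $u$ is $1$-harmonic in $\Omega$.
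\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (ii) is Proposition \ref{dual} with $V=L^1(\Omega)$.

To prove (i), take $K$ from Proposition \ref{draining}(ii) and put $D=\Omega\setminus K$. By Proposition \ref{bounded} there is a function $v:X\to[-1,1]$, $1$-harmonic in $D$, such that
$$v=\theta(\psi)\ \hbox{ on }\Omega^c,\qquad v=0\ \hbox{ on }K.$$
Since $|v|<1$ outside $D$, the sets $\{v\ge1\}$ and $\{-v\ge1\}$ are contained in $D$. They are draining by Proposition \ref{draining}(i), hence null by the choice of $K$. Thus $u:=\theta^{-1}(v)$ is a real-valued extension of $\psi$. It is $1$-harmonic in $D$ by \eqref{mono} and it vanishes on $K$. By Proposition \ref{draining}(iii), it is $1$-harmonic in $\Omega$. Finally, if $a\le\psi\le b$, then $\max\{a,\min\{u,b\}\}$ is again a solution, by \eqref{mono}.
\end{proof}

Draining sets are also the only obstruction to the maximum principle.

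\begin{corollary}
The following are equivalent:
\begin{itemize}
\item[(i)] Every draining subset of $\Omega$ is null.
\item[(ii)] If $u$ is $1$-harmonic in $\Omega$, $c\in\R$ and $u\le c$ in $\Omega^c$, then $u\le c$ in $\Omega$.
\item[(iii)] The only solution of \eqref{D} with $\psi=0$ is $u=0$.
\end{itemize}
\end{corollary}

\begin{proof}
To see that (i) implies (ii), apply Proposition \ref{draining}(i) to $\{u>c\}$. Applying (ii) to $\pm u$ gives (iii). If $K\subset\Omega$ is draining and $\nu(K)>0$, Proposition \ref{bounded} gives a function which is $1$-harmonic in $\Omega\setminus K$ and equals $\chi_K$ elsewhere. By Proposition \ref{draining}(iii), it is a nonzero solution with $\psi=0$.
\end{proof}

\subsection{Minimizers of the $m$-total variation}\label{s:min}

We turn to the global problem
\begin{equation}\label{LG}
\min\{\E(u):\ u\hbox{ is an extension of }\psi\}.
\end{equation}
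It is meaningful precisely when $\psi$ has an extension of finite energy. By \eqref{zeroext} this is so for every $\psi\in L^1(\partial_m\Omega)$, and then \eqref{LG} is, up to an additive constant, the $m$-least gradient problem of \cite{GM}. Likewise, a function of finite $m$-total variation is of $m$-least gradient in $\Omega$ in the sense of \cite[Definition 2.2]{GM} if and only if it minimizes \eqref{LG} for its own exterior values.

We say that a flow $g$ in $\Omega$ has \emph{no flux at infinity} if $\int_Qg\,\nabla\phi\,d\mu=0$ for all $\phi\in BV_{m,0}(\Omega)$.

\begin{theorem}\label{min}
Suppose that $\psi$ has an extension of finite energy. Then the minimum in \eqref{LG} is attained. An extension of finite energy is a minimizer if and only if it is calibrated by a flow with no flux at infinity, and this flow then calibrates all minimizers. In particular, every minimizer solves \eqref{D}.
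\end{theorem}

\begin{proof}
Everything except existence is Proposition \ref{dual} with $V=BV_{m,0}(\Omega)$.

The datum $\theta(\psi)$ has an extension of finite energy with values in $[-1,1]$. Let $v:X\to[-1,1]$ be a minimizer for this datum, given by Proposition \ref{compact}. It is calibrated by a flow $g$ with no flux at infinity. Put $U=\theta^{-1}(v)$, where $\theta^{-1}(\pm1)=\pm\infty$. The map $T_k\circ\theta^{-1}$ is nondecreasing and Lipschitz on $[-1,1]$. Hence $T_kU$ has finite energy and is calibrated by $g$, so it is a minimizer for the datum $T_k\psi$. Consequently, for every extension $w$ of $\psi$ of finite energy,
\begin{equation}\label{trunc}
\E(T_kU)\le\E(T_kw)\le\E(w).
\end{equation}
If $U(x)\ne U(y)$ and one of these values is infinite, then $|\nabla T_kU(x,y)|\to\infty$ as $k\to\infty$. By \eqref{trunc} and Fatou's lemma, such pairs form a $\mu$-null subset of $Q$. Define $u=U$ where $U$ is finite and $u=0$ elsewhere. Then $u$ is an extension of $\psi$ and $|\nabla T_kU|\to|\nabla u|$ a.e. in $Q$. A second use of Fatou's lemma gives $\E(u)\le\E(w)$.
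\end{proof}

The condition on the flux can be removed under the following geometric criterion.

\begin{proposition}\label{flux}
All flows in $\Omega$ have no flux at infinity if and only if, for every $E\subset\Omega$ with $P_m(E)<\infty$,
\begin{equation}\label{crit}
\inf\{P_m(G):\ G\subset\Omega,\ \nu(G\triangle E)<\infty\}=0 .
\end{equation}
In particular, this is the case if $\nu(\Omega)<\infty$.
\end{proposition}

\begin{proof}
Assume \eqref{crit} and let $g$ be a flow. For $E$ and $G$ as above, \eqref{green} gives
$$\Big|\int_Qg\,\nabla\chi_E\,d\mu\Big|=\Big|\int_Qg\,\nabla\chi_G\,d\mu\Big|\le2P_m(G),$$
so the left-hand side is zero. If $0\le\phi\in BV_{m,0}(\Omega)$, then $\nabla\phi=\int_0^\infty\nabla\chi_{\{\phi>t\}}\,dt$ and $\int_0^\infty P_m(\{\phi>t\})\,dt=\E(\phi)<\infty$. Hence $\int_Qg\,\nabla\phi\,d\mu=0$ by Fubini's theorem. For general $\phi$ we use $\phi=\phi^+-\phi^-$.

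Conversely, assume that all flows have no flux at infinity, and fix $E$ and $\varepsilon>0$. If $g_0\in L^\infty(Q,\mu)$ annihilates $\nabla L^1(\Omega)$, its antisymmetric part is a multiple of a flow, so $g_0$ annihilates $\nabla\chi_E$. By the Hahn--Banach theorem there is $\phi\in L^1(\Omega)$ with $\E(\chi_E-\phi)<\varepsilon$. By the coarea formula, for some $t\in(0,1)$ the set $G=\{\chi_E-\phi>t\}\subset\Omega$ satisfies $P_m(G)<\varepsilon$. Finally, $G\triangle E\subset\{|\phi|\ge\min\{t,1-t\}\}$ has finite measure.

If $\nu(\Omega)<\infty$, one may take $G=\emptyset$ in \eqref{crit}.
\end{proof}

In sets of finite measure, which include those considered in \cite{GM}, all the formulations agree and one flow governs all the solutions.

\begin{theorem}\label{finite}
Let $\nu(\Omega)<\infty$ and let $\psi$ be measurable. Then:
\begin{itemize}
\item[(i)] A flow which calibrates one solution of \eqref{D} calibrates all of them.
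\item[(ii)] If $\psi$ has an extension of finite energy, in particular if $\psi\in L^1(\partial_m\Omega)$, the solutions of \eqref{D} are exactly the minimizers of \eqref{LG}.
\item[(iii)] For every solution $u$ and every $1\le q<\infty$,
$$\int_Q|\nabla u|^q\,d\mu\le2^q\int|\psi|^q\,d\beta .$$
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $u,u'$ be solutions and let $g$ calibrate $u$. By \eqref{mono}, $\theta(u)$ and $\theta(u')$ are $1$-harmonic in $\Omega$, and $\phi=\theta(u')-\theta(u)$ belongs to $L^1(\Omega)$. Hence $0\le\delta(\theta(u);\phi)=-\delta(\theta(u');-\phi)\le0$. By Proposition \ref{dual}, $g$ calibrates $\theta(u')$, and therefore $u'$.

(ii) Let $u$ be a solution and $w$ any extension of $\psi$. The function $T_ku$ is $1$-harmonic in $\Omega$ and $T_kw-T_ku\in L^1(\Omega)$, so $\E(T_ku)\le\E(T_kw)\le\E(w)$. Letting $k\to\infty$ we get $\E(u)\le\E(w)$. The converse is contained in Theorem \ref{min}.

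(iii) We may assume that the right-hand side is finite. The function $|u|^{q-1}u$ is a solution for the datum $|\psi|^{q-1}\psi$. By (ii) and \eqref{zeroext},
\begin{equation}\label{power}
\E(|u|^{q-1}u)\le\int|\psi|^q\,d\beta .
\end{equation}
We conclude with the inequality $|s-t|^q\le2^{q-1}\big||s|^{q-1}s-|t|^{q-1}t\big|$.
\end{proof}

\subsection{Nonlocal $p$-harmonic approximation}\label{s:p}

In \cite{GM} a solution is obtained as the weak limit of a subsequence of $p$-harmonic extensions. We now show that the whole family converges strongly, and we identify the limit. In this subsection we assume that
\begin{equation}\label{conn}
\nu(\Omega)<\infty,\qquad P_m(E)>0\ \hbox{ for every }E\subset\Omega\hbox{ with }\nu(E)>0 .
\end{equation}
This holds when $\nu$ is ergodic and $\nu(\Omega)<\nu(X)<\infty$, as in \cite{GM}. Without the second condition, $p$-harmonic extensions are not unique. Set $\Phi(t)=t\log t$, with $\Phi(0)=0$, and
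$$\mathcal F_p(u):=\frac12\int_Q|\nabla u|^p\,d\mu,\qquad H(u):=\frac12\int_Q\Phi(|\nabla u|)\,d\mu .$$

\begin{theorem}\label{plimit}
Assume \eqref{conn} and let $\psi\in L^q(\beta)$ for some $1<q<\infty$. For $1<p\le q$, the functional $\mathcal F_p$ has a unique minimizer $u_p$ among the extensions of $\psi$. The functional $H$ has a unique minimizer $u_*$ among the solutions of \eqref{D}. As $p\downarrow1$,
$$\nabla u_p\to\nabla u_*\ \hbox{ in }L^1(Q,\mu)\qquad\hbox{and}\qquad u_p\to u_*\ \hbox{ in measure}.$$
If $\psi$ is bounded, then also $u_p\to u_*$ in $L^r(\Omega)$ for every $r<\infty$.
\end{theorem}

Selection by $t\log t$ is the principle of the natural best $L^1$-approximant from a closed convex set, due to Landers and Rogge \cite{LR}. To use it without a Poincar\'e inequality we need two facts: the higher integrability in Theorem \ref{finite}(iii), and the closedness statement below. We give the whole argument.

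\begin{proposition}\label{closed}
Assume \eqref{conn}. If $\phi_n\in BV_{m,0}(\Omega)$ and $\E(\phi_n)\to0$, then $\phi_n\to0$ in measure. Consequently, an extension of $\psi$ is determined by its gradient on $Q$, and the gradients of the extensions of finite energy form a closed convex subset $\mathcal G$ of $L^1(Q,\mu)$.
\end{proposition}

\begin{proof}
Let $f_n=\min\{|\phi_n|,1\}$, and suppose that $\int f_n\,d\nu\ge\eta>0$ along a subsequence. Proposition \ref{compact}(i) and dominated convergence give a function $f\ge0$, vanishing outside $\Omega$, with $\int f\,d\nu\ge\eta$ and $\E(f)=0$. Then $\{f>0\}$ has positive measure and zero $m$-perimeter, contrary to \eqref{conn}.

A constant sequence shows that the gradient determines the extension. If $(\nabla w_n)$ is a Cauchy sequence in $\mathcal G$, then $(w_n)$ is Cauchy in measure by the first assertion. A subsequence therefore converges a.e. to an extension $w$, and $\nabla w$ is the limit of $\nabla w_n$.
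\end{proof}

\begin{proof}[Proof of Theorem \ref{plimit}]
Since $\mu(Q)<\infty$, the set $\mathcal G\cap L^p(Q,\mu)$ is closed and convex in $L^p(Q,\mu)$. It contains the gradient of $\psi\chi_{\Omega^c}$. Hence it has a unique element of least norm, and this defines $u_p$.

Let $M$ be the minimum in \eqref{LG}, and let $g$ be a flow which calibrates all solutions. By Theorem \ref{finite}(iii), $H$ is finite on solutions. Since $\Phi''(t)=1/t$, for $s,t\ge0$ we have
\begin{equation}\label{strict}
\frac{\Phi(s)+\Phi(t)}2-\Phi\Big(\frac{s+t}2\Big)\ge\frac{(s-t)^2}{8(s+t)},
\end{equation}
with the convention $0/0=0$. The solutions form a convex set, on which $w\mapsto|\nabla w|=g\,\nabla w$ is affine. By \eqref{strict}, two solutions which minimize $H$ have the same $|\nabla w|$. They then have the same gradient $\nabla w=g|\nabla w|$, and so they coincide.

For $t\geq0$, the quotient $\Phi_p(t)=(t^p-t)/(p-1)$ decreases to $\Phi(t)\ge-1/e$ as $p\downarrow1$. If $w$ is any solution, then $\E(w)=M$, and the inequality $\mathcal F_p(u_p)\le\mathcal F_p(w)$ yields
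\begin{equation}\label{second}
\frac{\E(u_p)-M}{p-1}+H(u_p)\le\frac12\int_Q\Phi_p(|\nabla w|)\,d\mu .
\end{equation}
Since $\nabla w\in L^q(Q,\mu)$, the right-hand side is finite and decreases to $H(w)$. As $\E(u_p)\ge M$ and $H$ is bounded below, we obtain
\begin{equation}\label{limsup}
\E(u_p)\to M,\qquad\limsup_{p\downarrow1}H(u_p)\le H(w).
\end{equation}
Moreover, \eqref{second} shows that the functions $\nabla u_p$ are uniformly integrable.

Take any sequence $p_n\to1$ and put $z_n=\nabla u_{p_n}$, $a_n=|z_n|$. By the Dunford--Pettis theorem and Proposition \ref{closed}, along a subsequence $z_n\rightharpoonup\nabla u$ and $a_n\rightharpoonup a$ in $L^1(Q,\mu)$, where $u$ is an extension of $\psi$. We have $|\nabla u|\le a$ and $\frac12\int_Qa\,d\mu=M\le\E(u)$. Hence $a=|\nabla u|$ and $u$ is a solution. The functional $b\mapsto\int_Q\Phi(b)\,d\mu$ is convex and, by Fatou's lemma, lower semicontinuous on the nonnegative functions in $L^1(Q,\mu)$. It is therefore weakly lower semicontinuous. By \eqref{limsup}, $u$ minimizes $H$ among the solutions. Thus $u_*$ exists and equals $u$, and taking $w=u_*$ gives $H(u_{p_n})\to H(u_*)$.

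Now integrate \eqref{strict} with $s=a_n$ and $t=a$, and apply weak lower semicontinuity to $(a_n+a)/2\rightharpoonup a$. This gives $\int_Q(a_n-a)^2/(a_n+a)\,d\mu\to0$, so $a_n\to a$ in $L^1(Q,\mu)$ by the Cauchy--Schwarz inequality. Furthermore,
$$|z_n-\nabla u_*|\le|a_n-a|+(a_n-gz_n).$$
This is clear where $a=0$, and where $a>0$ it follows from $g=\pm1$ and $\nabla u_*=ga$. By Proposition \ref{flux}, $\int_Qgz_n\,d\mu=\int_Qg\,\nabla u_*\,d\mu=2M$, so
$$\int_Q(a_n-gz_n)\,d\mu=2(\E(u_{p_n})-M)\to0 .$$
Hence $z_n\to\nabla u_*$ in $L^1(Q,\mu)$. The limit does not depend on the subsequence, so the whole family converges. Convergence in measure follows from Proposition \ref{closed}. Finally, if $|\psi|\le k$, then $u_p=T_ku_p$ by uniqueness, which gives the convergence in $L^r(\Omega)$.
\end{proof}

\subsection{The role of the Poincar\'e inequality and of finite measure}\label{s:ex}

What a Poincar\'e inequality does provide is integrability of the solutions themselves. If the $p$-Poincar\'e inequality of \cite[Definition 2.7]{GM} holds for a single $p\ge1$, then testing it with characteristic functions and zero datum gives a constant $h>0$ such that
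\begin{equation}\label{cheeger}
h\,\nu(E)\le P_m(E)\quad\hbox{for every }E\subset\Omega\hbox{ of finite measure}.
\end{equation}

\begin{corollary}\label{Lq}
If $\nu(\Omega)<\infty$ and \eqref{cheeger} holds, then every solution of \eqref{D} satisfies
$$\int_\Omega|u|^q\,d\nu\le\frac2h\int|\psi|^q\,d\beta\qquad\hbox{for all }1\le q<\infty .$$
\end{corollary}

\begin{proof}
Let $\phi=|u|^{q-1}u\,\chi_\Omega$. By \eqref{power}, \eqref{zeroext} and the triangle inequality, $\E(\phi)\le2\int|\psi|^q\,d\beta$. By \eqref{cheeger} and the coarea formula, $h\int_\Omega|\phi|\,d\nu\le\E(|\phi|)\le\E(\phi)$.
\end{proof}

Without \eqref{cheeger}, an integrable datum need not have an integrable solution. Thus the minimum in \eqref{LG} cannot in general be sought in $L^1(\Omega)$.

\begin{example}
Take the graph with vertices $a_n,b_n,c_n$, $n\ge1$, and weights $w_{a_na_{n+1}}=w_{a_nb_n}=4^{-n}$, $w_{b_nc_n}=2^{-n}$. It is connected and has finite measure. Let $\Omega=\{b_n,c_n:n\ge1\}$ and $\psi(a_n)=2^n$, so that $\psi\in L^1(\partial_m\Omega)$. The equations at $c_n$ and at $b_n$ force every flow to vanish. Hence the only solution is $u(b_n)=u(c_n)=2^n$, and it is not in $L^1(\Omega)$.
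\end{example}

Next we consider the graph for which nonexistence is claimed in \cite[Example 2.24]{GM}.

\begin{example}\label{ladder}
The graph is a ladder with vertices $n$ and $\overline n$, $n\ge2$, and $\Omega=\{2,3,\dots\}$. The rung from $n$ to $\overline n$ has weight $r_n=8^{-\lfloor n/3\rfloor}$. The edge from $n$ to $n+1$ has weight $w_n=2^{-k},\,4^{-k},\,2^{-k}$ for $n=3k,\,3k+1,\,3k+2$ respectively. We claim that for every $\psi$ the constant $u=\psi(\overline2)$ in $\Omega$ is a solution. Put
$$\sigma_j=\sgn\big(\psi(\overline j)-\psi(\overline2)\big),\qquad S_n=\sum_{j>n}r_j\sigma_j,$$
and define an antisymmetric function $g$ by
$$g(n,n+1)=\frac{S_n}{w_n}\ \ (n\ge2),\qquad g(n,\overline n)=\sigma_n\ \ (n\ge3),\qquad g(2,\overline2)=-S_2 .$$
For $n=3k,\,3k+1,\,3k+2$, the number $|S_n|$ is at most $\frac{17}7\,8^{-k}$, $\frac{10}7\,8^{-k}$, $\frac37\,8^{-k}$ respectively, and $k\ge1$ in the first two cases. Hence $|g|\le1$. The equation at $n\ge3$ reads $S_n-S_{n-1}+r_n\sigma_n=0$, and at $n=2$ it reads $S_2-S_2=0$. So $g$ is a flow, and it calibrates $u$.

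The argument in \cite{GM} fails in its last step. There a recursion of the form $\alpha_k=2\alpha_{k-1}+O(4^{-k})$ is iterated, but the error terms are not multiplied by the later factors of $2$.
\end{example}

The last two examples show that the assumption $\nu(\Omega)<\infty$, which is absent from Theorems \ref{main} and \ref{min}, cannot be dropped from Theorems \ref{finite} and \ref{plimit}.

\begin{example}
Let $X=\{0,1,2,\dots\}$, with unit weights between consecutive integers. Let $\Omega=X\setminus\{0\}$ and $\psi(0)=0$. The set $\Omega$ is draining, and the flow $g(n,n+1)=1$ calibrates $\chi_\Omega$. Thus $\chi_\Omega$ and $-\chi_\Omega$ are solutions of energy $1$, while the minimum in \eqref{LG} is $0$. They have no common calibration.
\end{example}

\begin{example}
Let $n_k=4^{k^2}$ and start with three vertices $a,o,b$. For each $k\ge1$, join $a$ to $o$ by a new path with $\ell_k$ edges, and $o$ to $b$ by a new path with $\ell_k'$ edges, all of weight $4^{-k}$. Here $(\ell_k,\ell'_k)=(2^{n_k},1)$ for odd $k$ and $(\ell_k,\ell'_k)=(1,2^{n_k})$ for even $k$, and the weights of parallel edges are added. Every vertex has finite total weight. Let $\Omega=X\setminus\{a,b\}$, $\psi(a)=0$ and $\psi(b)=1$.

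For $p=1+\varepsilon$, the minimizer $u_p$ is affine along each path, and $s=u_p(o)$ minimizes $As^p+B(1-s)^p$, where
$$A=\sum_j4^{-j}\ell_j^{-\varepsilon}<1,\qquad B=\sum_j4^{-j}(\ell'_j)^{-\varepsilon}<1 .$$
Therefore
$$\log\frac s{1-s}=\frac1\varepsilon\log\frac BA,\qquad B-A=\sum_j(-1)^{j+1}4^{-j}\big(1-2^{-\varepsilon n_j}\big).$$
Take $\varepsilon=1/n_k$. The $k$-th term of the last sum has modulus $4^{-k}/2$. The later terms contribute at most $4^{-k}/3$, and the earlier ones at most $n_{k-1}/n_k=4^{1-2k}$. Hence $(-1)^{k+1}(B-A)\ge4^{-k}/7$ for large $k$. Since $|\log(B/A)|\ge|B-A|$, it follows that
$$(-1)^{k+1}\log\frac s{1-s}\ge\frac{4^{k^2-k}}7\to\infty .$$
Thus $u_p(o)$ accumulates at both $0$ and $1$ as $p\downarrow1$, although the datum is bounded and has an extension of finite energy.
\end{example}

\end{document}
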